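\documentclass{amsart}
\usepackage{amssymb,mathtools,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}
\newcommand*{\HH}{\mathsf{HH}}
\newcommand*{\HC}{\mathsf{HC}}
\newcommand*{\CC}{\mathsf{CC}}
\newcommand*{\B}{\mathsf B}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\mono}{\rightarrowtail}
\newcommand*{\epi}{\twoheadrightarrow}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Unit}{\mathds 1}
\newcommand*{\Cat}{\mathcal C}
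\newcommand*{\Id}{\mathrm{Id}}

\begin{document}

\title{Excision in Hochschild and cyclic homology without purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The excision theorem for Hochschild homology in exact symmetric monoidal categories assumes a pure extension with H-unital kernel.  We weaken both assumptions to conditions on tensor powers and prove that the new conditions are optimal for Fr\'echet algebras.  In particular, a Fr\'echet algebra satisfies excision in all extensions with nuclear quotient if and only if all completed tensor powers of its bar complex are exact.  Banach algebras built from Kazhdan's property~(T) show that this is strictly weaker than H-unitality and that no finite number of tensor powers is enough.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An algebra extension \(I\mono E\epi Q\) satisfies excision if the Hochschild homologies of \(I\), \(E\) and~\(Q\) fit into the expected long exact sequence.  Over a field, Mariusz Wodzicki~\cite{Wodzicki} proved that this happens for all extensions with kernel~\(I\) if and only if the bar complex \(\B(I)=(I^{\otimes n},b')_{n\ge1}\) is exact.

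For topological algebras one uses a completed tensor product, which is not an exact functor.  The known excision theorems make up for this with two hypotheses.  The extension should be \emph{pure}, that is, stay exact when tensored with an arbitrary object.  And its kernel should be \emph{H-unital}, that is, \(\B(I)\) should stay exact when tensored with an arbitrary object.  Zinaida Lykova~\cite{Lykova} treated Banach ideals with a bounded approximate identity, where both hold.  Jacek Brodzki and Lykova~\cite{BL} proved excision under the two hypotheses for Fr\'echet algebras; they call the second one strong H-unitality.  Ralf Meyer \cite[Theorem~3.8]{Meyer}, following Guccione and Guccione~\cite{GG}, proved it in every additive symmetric monoidal category with an exact structure.  He deduced excision for extensions of Fr\'echet algebras with H-unital kernel and nuclear quotient, and applied this to Whitney functions.

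Here we determine how much of the two hypotheses is needed.  Let
\[
D\defeq[I\to E]
\]
be the chain complex with~\(I\) in degree~\(1\) and~\(E\) in degree~\(0\).  Theorem~\ref{the:excision} asserts, in the generality of~\cite{Meyer}, that excision holds as soon as
\begin{itemize}
\item[(P)] \(D^{\otimes p}\to Q^{\otimes p}\) is a quasi-isomorphism for all \(p\ge1\), and
\item[(H)] \(\B(I)^{\otimes k}\otimes D^{\otimes p}\) is exact for all \(1\le k\le p\).
\end{itemize}
Purity implies~(P) and H-unitality implies~(H).  The new conditions only test the extension and the bar complex against themselves.

For Fr\'echet algebras, this cannot be improved.  Purity and H-unitality depend only on linear data, namely, the chain homotopy types of \(\B(I)\) and of \(D\to Q\).  If \(Q\ne0\) and one of (P) and~(H) fails, then we find an extension with the same linear data that violates excision (Theorem~\ref{the:optimal}).  For nuclear quotients, the result takes a simple form (Corollary~\ref{cor:nuclear}): \emph{a Fr\'echet algebra~\(I\) satisfies excision in all extensions with nuclear quotient if and only if \(\B(I)^{\otimes k}\) is exact for all \(k\ge1\).}

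It remains to locate this condition between exactness of \(\B(I)\) and H-unitality.  All three agree for nuclear~\(I\).  In general, they are all different, even for Banach algebras (Theorem~\ref{the:examples}).  There is a Banach algebra that is not H-unital and satisfies excision in all extensions with nuclear quotient.  There is an extension of Banach algebras that satisfies (P) and~(H) and neither of the old hypotheses.  And for each \(m\ge2\) there is a Banach algebra for which \(\B(I)^{\otimes k}\) is exact for \(k<m\), but not for \(k=m\).  So the literal analogue of Wodzicki's criterion is false, already for split extensions with one-dimensional quotient, and no finite number of tensor powers repairs it.

Several ingredients come from earlier work.  The filtration by the number of tensor factors outside~\(I\) and the idea to test excision on algebras with zero multiplication go back to~\cite{Wodzicki}.  Replacing a quotient by a differential graded algebra is a standard device; see~\cite{LT} for excision from the derived point of view.  Our examples start from an uncomplemented copy of~\(\ell^1\) in~\(\ell^1\).  The first such subspace is due to Bourgain~\cite{Bourgain}.  We need one whose quotient has well-behaved tensor powers, and we obtain it from the fixed point theorem of Bader, Gelander and Monod~\cite{BGM} by iterating an ultrapower argument of Bader and Sauer~\cite{BS}.

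\section{Preparations: filtrations and tensor products}

\subsection{Chain complexes in exact categories}

We use the framework of \cite[Section~2]{Meyer}.  Thus \(\Cat\) is an additive symmetric monoidal category with unit object~\(\Unit\) and with an exact structure, whose distinguished extensions are called conflations.  We embed~\(\Cat\) fully exactly into an Abelian category and take homology there.  Exactness and quasi-isomorphisms refer to this homology.

Chain complexes are bounded below.  Their tensor products are total complexes with the Koszul sign rule, and \(M[1]\) is~\(M\) shifted up by one degree.  Chain homotopy equivalences survive all tensor products, while quasi-isomorphisms need not.  Chain maps \(L\to M\to N\) with zero composite form a \emph{cofibre sequence} if \(\cone(L\to M)\to N\) is a quasi-isomorphism.  If \(L\to M\) is split injective in each degree, we may replace the cone by \(M/L\) here.  Filtrations of chain complexes will be increasing, and finite and split in each degree.

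\begin{lemma}
  \label{lem:filter}
  A filtered chain map that is a quasi-isomorphism on all subquotients is a quasi-isomorphism.  If \(M\) and~\(N\) are chain complexes and \(M\otimes N_n\) is exact for each~\(n\), then \(M\otimes N\) is exact.
\end{lemma}

\begin{proof}
  By the Five Lemma, the map is a quasi-isomorphism on each step of the filtration, and the homology in a given degree is that of a finite step.  For the second statement, filter \(M\otimes N\) by the degree in~\(N\).
\end{proof}

\subsection{Hochschild complexes of differential graded algebras}

Our dg-algebras are non-negatively graded and need not be unital.  For a dg-algebra~\(A\), let \(A^+\defeq A\oplus\Unit\) be its unitalisation and put
\[
\B(A)\defeq\bigoplus_{n\ge1}A[1]^{\otimes n},\qquad
\HH(A)\defeq A\oplus\bigoplus_{n\ge1}A^+\otimes A[1]^{\otimes n}.
\]
The boundary maps are the sum of the differential of~\(A\) and of \(b'\) and~\(b\), respectively.  Here \(b'\) is the signed sum of the multiplications of neighbouring factors, and~\(b\) also multiplies the last factor with the zeroth.  We write \(\B^+(A)\defeq\Unit\oplus\B(A)\).  An algebra conflation \(I\mono E\epi Q\) \emph{satisfies excision} if \(\HH(I)\to\HH(E)\to\HH(Q)\) is a cofibre sequence.

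A direct sum decomposition of the graded object~\(A\) splits these complexes, as graded objects, into summands that we call \emph{words}.  Their tensor factors are the \emph{letters}.  For a chain complex~\(N\), let \(N^\circ\) be~\(N\) with the zero multiplication.

\begin{lemma}
  \label{lem:powers}
  Let \(A\to A'\) be a homomorphism of dg-algebras such that \(A^{\otimes n}\to(A')^{\otimes n}\) is a quasi-isomorphism for all \(n\ge1\); for instance, it may be a homotopy equivalence of chain complexes.  Then \(\HH(A)\to\HH(A')\) is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Filter by the number of tensor factors, which is lowered by~\(b\).
\end{proof}

\subsection{Fr\'echet and Banach spaces}
\label{sec:Frechet}

For Fr\'echet spaces, \(\otimes\) denotes the completed projective tensor product, and all extensions are conflations.  We use the following standard facts (see \cite{Grothendieck} and \cite[Section~2]{Meyer}).

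A chain complex of Fr\'echet spaces is exact if and only if it is exact as a complex of vector spaces.  Then its dual is exact, and so is its tensor product with any nuclear Fr\'echet space.  Extensions with nuclear quotient are pure \cite[Theorem~2.21]{Meyer}.

If \(X\mono Y\epi Z\) is an extension of Banach spaces and~\(V\) is a Banach space, then \(Z\otimes V\) is the quotient of \(Y\otimes V\) by the closure of the image of \(X\otimes V\).  Hence the extension stays exact after tensoring with~\(V\) if and only if \(X\otimes V\to Y\otimes V\) is bounded below.  The projective tensor product commutes with \(\ell^1\)-sums.  In particular, \(\ell^1(\Omega)\otimes V=\ell^1(\Omega,V)\).  So tensoring with a complemented subspace of~\(\ell^1\) preserves exact sequences and closed embeddings, with constants that depend only on this subspace.

For a Fr\'echet dg-algebra~\(A\), we also use Connes' cyclic complex, shifted by one degree:
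\[
\HC(A)\defeq\bigoplus_{n\ge1}\bigl(A[1]^{\otimes n}\bigr)_{\Z/n}.
\]
Coinvariants for a finite group are the range of the averaging projection.  So they preserve quasi-isomorphisms, and Lemma~\ref{lem:powers} holds for~\(\HC\) as well.

\begin{lemma}
  \label{lem:HC}
  An extension of Fr\'echet algebras satisfies excision if and only if \(\HC(I)\to\HC(E)\to\HC(Q)\) is a cofibre sequence.  In this case, it induces long exact sequences in continuous Hochschild, cyclic and periodic cyclic homology and cohomology.
\end{lemma}

\begin{proof}
  Let \(\CC\) be the total complex of the cyclic bicomplex.  There are a natural quasi-isomorphism \(\CC[1]\to\HC\) and a natural extension \(\HH\mono\CC\epi\CC[2]\), see \cite[Chapter~2]{Loday}.  For each of these functors~\(F\), let \(\Delta F\) be the cone of \(\cone\bigl(F(I)\to F(E)\bigr)\to F(Q)\).  Since \(\Delta\CC\) is bounded below, the extension \(\Delta\HH\mono\Delta\CC\epi\Delta\CC[2]\) shows that it is exact if and only if \(\Delta\HH\) is.  The periodic complex is the limit of a tower of shifts of~\(\CC\) with surjective maps, and such limits of exact complexes are exact.  The cohomological statements follow by passing to duals and, in the periodic case, to their inductive limit.
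\end{proof}

\section{The excision theorem}

Let \(I\mono E\epi Q\) be an algebra conflation in~\(\Cat\).  The complex \(D=[I\to E]\) is a dg-algebra: \(D_0=E\) acts on \(D_1=I\) by multiplication, and \(D_1\cdot D_1=0\).  The map \(D\to Q\) is a homomorphism.

\begin{theorem}
  \label{the:excision}
  Assume~\textup{(H)}.  Then \(I\mono E\epi Q\) satisfies excision if and only if \(\HH(D)\to\HH(Q)\) is a quasi-isomorphism.  In particular, \textup{(P)} and~\textup{(H)} together imply excision.
\end{theorem}

We first treat a direct product with an algebra with zero multiplication.

\begin{lemma}
  \label{lem:product}
  Let~\(N\) be a non-negatively graded chain complex and let \(p\ge1\).  Let \(L_p\subseteq\HH(I\times N^\circ)\) be the subcomplex of words with exactly~\(p\) letters~\(N\) and at least one letter~\(I\).  If \(\B(I)^{\otimes k}\otimes N^{\otimes p}\) is exact for \(1\le k\le p\), then~\(L_p\) is exact.
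\end{lemma}

\begin{proof}
  Abbreviate \(\B^+=\B^+(I)\) and let
  \[
  M_p\defeq\ker\bigl((N[1]\otimes\B^+)^{\otimes p}\to N[1]^{\otimes p}\bigr).
  \]
  This is a direct sum of shifts of the complexes \(\B(I)^{\otimes k}\otimes N^{\otimes p}\) with \(1\le k\le p\).  So it is exact.

  The words in~\(L_p\) with zeroth letter~\(N\) form a subcomplex~\(L_p'\).  On it, \(b\) only multiplies neighbouring letters~\(I\).  Hence \(L_p'[1]\cong M_p\).

  The quotient \(L_p/L_p'\) consists of the words with zeroth letter in~\(I^+\).  Rotate the letters behind the last~\(N\) to the front.  This identifies \(L_p/L_p'\) with the sum of the words containing a letter~\(I\) in
  \[
  G\otimes N[1]\otimes(\B^+\otimes N[1])^{\otimes p-1},\qquad
  G\defeq\B^+\otimes I^+\otimes\B^+,
  \]
  where~\(G\) carries the boundary map of the two-sided bar construction.  Indeed, the only terms of~\(b\) not accounted for multiply the adjoined unit with a letter~\(N\), and these land in~\(L_p'\).

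  Let \(\varepsilon\colon I^+\otimes\B^+\to\Unit\) be the augmentation of the bar resolution.  Its kernel is contractible by the usual homotopy \((a+\lambda1)\otimes w\mapsto1\otimes a\otimes w\).  The chain map \(\Id\otimes\varepsilon\colon G\to\B^+\) is split surjective in each degree.  Its kernel is filtered by the length of the first factor~\(\B^+\), with contractible subquotients \(I[1]^{\otimes n}\otimes\ker\varepsilon\).  By Lemma~\ref{lem:filter}, \(\Id\otimes\varepsilon\) is a quasi-isomorphism after tensoring with any chain complex.  It is the identity on the direct summand~\(\Unit\).  Thus \(L_p/L_p'\) is quasi-isomorphic to~\(M_p\), and~\(L_p\) is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:excision}}]
  Let~\(A\) be the semidirect product \(I\rtimes D\), where \(D_0=E\) acts on~\(I\) by multiplication and~\(D_1\) acts by zero.  Give it the differential
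  \[
  D_1=I\to I\oplus E,\qquad x\mapsto(-x,x).
  \]
  This is a dg-algebra; it is the fibre product \(E\times_QD\).  The projection \(A\to D\) and the map \(A\to E\), \((x,e)\mapsto x+e\), are homomorphisms, and they induce the same map to~\(Q\).  As a chain complex, \(A\) is the direct sum of~\(E\) and the contractible complex \([I\xrightarrow{=}I]\).  So \(\HH(A)\to\HH(E)\) is a quasi-isomorphism by Lemma~\ref{lem:powers}.  We get a commuting square
  \[
  \begin{array}{ccc}
    \cone\bigl(\HH(I)\to\HH(A)\bigr)&\longrightarrow&\HH(D)\\
    \downarrow&&\downarrow\\
    \cone\bigl(\HH(I)\to\HH(E)\bigr)&\longrightarrow&\HH(Q)
  \end{array}
  \]
  whose left vertical map is a quasi-isomorphism.

  We claim that the top map is one, too.  Since \(A=I\oplus D\) as a graded object, this means that the kernel~\(L\) of \(\HH(A)/\HH(I)\to\HH(D)\) is exact.  This kernel consists of the words that contain both a letter~\(I\) and a letter~\(D\).  Filter it by the number of letters~\(D\).  This number is lowered by the products \(I\otimes D\to I\), \(D\otimes I\to I\) and \(D\otimes D\to D\) and by the component \(D_1\to I\) of the differential.  The remaining terms of the boundary map are those of \(\HH(I\times D^\circ)\).  So the subquotients are the complexes~\(L_p\) of Lemma~\ref{lem:product} for \(N=D\).  They are exact by~(H), and the claim follows.

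  Thus the bottom map is a quasi-isomorphism if and only if the right vertical map is.  This holds under~(P) by Lemma~\ref{lem:powers}.
\end{proof}

\begin{remark}
  \label{rem:pure}
  The cone of \(D\to Q\) is the conflation itself, viewed as a chain complex.  If the conflation is pure, then \(D\otimes M\to Q\otimes M\) is a quasi-isomorphism for each chain complex~\(M\) by Lemma~\ref{lem:filter}.  Replacing one factor at a time, we get~(P), and we may replace \(D\) by~\(Q\) in~(H).  Similarly, H-unitality implies~(H).  The proof above works without change if all complexes, including those in (P) and~(H), are tensored with a fixed object.  So Theorem~\ref{the:excision} contains the full statement of \cite[Theorem~3.8]{Meyer}, where the cofibre sequence is asserted to be pure.
\end{remark}

\begin{example}
  Let~\(\Cat\) be the category of modules over a valuation ring~\(\mathcal O\) whose maximal ideal satisfies \(\mathfrak m^2=\mathfrak m\ne0\).  Let~\(E\) be a flat \(\mathcal O\)-algebra and \(I=\mathfrak mE\cong\mathfrak m\otimes E\).  Then \(D=[\mathfrak m\to\mathcal O]\otimes E\), and \(\mathfrak m\otimes[\mathfrak m\to\mathcal O]\) is contractible.  This implies both (P) and~(H).  For \(E=\mathcal O^\circ\), the extension is not pure and~\(I\) is not H-unital.  Examples among Banach algebras are much harder to find, see Section~\ref{sec:examples}.
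\end{example}

\section{The converse for Fr\'echet algebras}

From now on, we work with Fr\'echet spaces.  Let~\(I\) be a Fr\'echet algebra and~\(N\) a non-negatively graded chain complex.  Cutting cyclic words in front of each letter~\(N\) gives an isomorphism of chain complexes
\begin{equation}
  \label{eq:cyclic}
  \HC(I\times N^\circ)/\HC(I)\cong
  \bigoplus_{p\ge1}\bigl((N[1]\otimes\B^+(I))^{\otimes p}\bigr)_{\Z/p}.
\end{equation}

\begin{lemma}
  \label{lem:converse}
  Let \(X\mono Y\epi Z\) be an extension of Fr\'echet spaces with \(Z\ne0\) and let \(N=[X\to Y]\).  Assume that \(\HC(I\times N^\circ)/\HC(I)\to\HC(Z^\circ)\) is a quasi-isomorphism.  Then \(N^{\otimes p}\to Z^{\otimes p}\) is a quasi-isomorphism and \(\B(I)^{\otimes k}\otimes N^{\otimes p}\) is exact for all \(k\ge1\) and \(p\ge0\).
\end{lemma}

\begin{proof}
  A non-zero continuous functional on~\(Z\) and a vector in~\(Y\) on which it is~\(1\) split the map \(N\to Z\) as a direct sum of \(\Id_\C\) and a map \(N'\to Z'\).  Then \(N[1]\otimes\B^+(I)\) is the direct sum of the four complexes
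  \[
  u=\C[1],\qquad v=\C[1]\otimes\B(I),\qquad w=N'[1],\qquad N'[1]\otimes\B(I).
  \]
  By~\eqref{eq:cyclic}, our quasi-isomorphism is a direct sum of chain maps indexed by the cyclic words in these four symbols.  Each summand is again a quasi-isomorphism.  The cyclic word \(uv^kw^p\) has no rotational symmetry because~\(u\) occurs only once.  So its summand is a shift of \(\B(I)^{\otimes k}\otimes(N')^{\otimes p}\to0\) if \(k\ge1\), and of \((N')^{\otimes p}\to(Z')^{\otimes p}\) if \(k=0\).  Finally, \(N^{\otimes p}\to Z^{\otimes p}\) is a direct sum of the maps \((N')^{\otimes i}\to(Z')^{\otimes i}\) with \(0\le i\le p\).
\end{proof}

\subsection{Pure extensions and nuclear quotients}

\begin{theorem}
  \label{the:fixed_quotient}
  Let~\(I\) be a Fr\'echet algebra and \(Z\ne0\) a Fr\'echet space.  The following are equivalent:
  \begin{enumerate}
  \item excision holds for all pure extensions \(I\mono E\epi Q\) of Fr\'echet algebras with \(Q\cong Z\) as a Fr\'echet space;
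  \item excision holds for \(I\mono I\times Z^\circ\epi Z^\circ\);
  \item \(\B(I)^{\otimes k}\otimes Z^{\otimes p}\) is exact for all \(k,p\ge1\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Split extensions are pure, so (1) implies~(2).  Lemma~\ref{lem:HC} and Lemma~\ref{lem:converse} with \(X=0\) show that (2) implies~(3).  Theorem~\ref{the:excision} and Remark~\ref{rem:pure} show that (3) implies~(1).
\end{proof}

\begin{corollary}
  \label{cor:nuclear}
  For a Fr\'echet algebra~\(I\), the following are equivalent:
  \begin{enumerate}
  \item excision holds for all extensions of Fr\'echet algebras with kernel~\(I\) and nuclear quotient;
  \item excision holds for \(I\mono I\times\C^\circ\epi\C^\circ\);
  \item \(\B(I)^{\otimes k}\) is exact for all \(k\ge1\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  Theorem~\ref{the:fixed_quotient} for \(Z=\C\) gives (1)\(\Rightarrow\)(2)\(\Rightarrow\)(3).  Extensions with nuclear quotient~\(Q\) are pure, and tensoring with~\(Q\) preserves exactness.  So the same theorem gives (3)\(\Rightarrow\)(1).
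\end{proof}

\subsection{Arbitrary extensions}

No condition on \(\B(I)\) is necessary for excision in one particular extension, because \(I\mono I^+\epi\C\) always satisfies excision.  A converse to Theorem~\ref{the:excision} must therefore deal with a class of extensions.

\begin{definition}
  Two extensions \(I\mono E\epi Q\) and \(I'\mono E'\epi Q'\) of Fr\'echet algebras are \emph{linearly equivalent} if \(\B(I)\) and \(\B(I')\) are chain homotopy equivalent and there are a chain homotopy equivalence \([I\to E]\to[I'\to E']\) and an isomorphism of Fr\'echet spaces \(Q\to Q'\) that commute with the quotient maps.
\end{definition}

Purity, H-unitality, (P) and~(H) are all invariant under linear equivalence.

\begin{theorem}
  \label{the:optimal}
  An extension \(I\mono E\epi Q\) of Fr\'echet algebras with \(Q\ne0\) satisfies \textup{(P)} and~\textup{(H)} if and only if all extensions linearly equivalent to it satisfy excision.
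\end{theorem}

The proof uses a construction that prescribes the bar complex and the linear extension independently.  Given an extension of Fr\'echet spaces \(X\mono Y\epi Z\), let
\[
J_X\defeq\begin{pmatrix}\C&\C\\X&X\end{pmatrix}\subseteq
J_Y\defeq\begin{pmatrix}\C&\C\\X&Y\end{pmatrix}.
\]
The product of two such matrices is defined as the first column of the first one times the first row of the second one.  This is associative, the lower right corner annihilates the whole algebra, and \(J_Y/J_X=Z^\circ\).

Write \(J_X=(\C\oplus X)\otimes\C^2\) and let \(e\) and~\(e'\) be the first basis vectors in the two factors.  The map \(\sigma(u\otimes u')\defeq(u\otimes e')\otimes(e\otimes u')\) is a right module section for the multiplication \(J_X\otimes J_X\to J_X\).  So the maps \(\sigma\otimes\Id\) form a contraction of \(\B(J_X)\).  For any Fr\'echet algebra~\(I\), the complex \(\B(I\times J_X)\) is the direct sum of all alternating tensor products of \(\B(I)\) and \(\B(J_X)\).  Hence the projection \(\B(I\times J_X)\to\B(I)\) is a homotopy equivalence.  Moreover, in the extension
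\begin{equation}
  \label{eq:model}
  I\times J_X\mono I\times J_Y\epi Z^\circ,
\end{equation}
the complex \([I\times J_X\to I\times J_Y]\) is the direct sum of \([X\to Y]\) and a contractible complex.

\begin{proof}[Proof of Theorem~\textup{\ref{the:optimal}}]
  One direction is Theorem~\ref{the:excision}.  For the other, let \(X\mono Y\epi Z\) be the extension of Fr\'echet spaces underlying \(I\mono E\epi Q\).  Then~\eqref{eq:model} is linearly equivalent to the given extension, so it satisfies excision.

  Put \(I'\defeq I\times J_X\).  Let~\(A\) be the graded algebra \(I'\times D^\circ\) with the differential that maps \(x\in D_1=X\) to \((-x,x)\), where~\(-x\) lies in the lower right corner of~\(J_X\) and \(x\in D_0=Y\).  The Leibniz rule holds because all products have degree~\(0\) and the differential takes values in the annihilator.  There are two homomorphisms of dg-algebras
  \[
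  I\times J_Y\leftarrow A\to I\times D^\circ,
  \]
  which induce the same map to~\(Z^\circ\).  The left one is the inclusion on~\(I'\) and puts~\(D_0\) into the lower right corner.  It is a homotopy equivalence of chain complexes.  By Lemmas \ref{lem:powers} and~\ref{lem:HC}, excision for~\eqref{eq:model} says that \(\HC(A)/\HC(I')\to\HC(Z^\circ)\) is a quasi-isomorphism.

  The right homomorphism kills~\(J_X\) and induces a chain map
  \[
  \HC(A)/\HC(I')\to\HC(I\times D^\circ)/\HC(I).
  \]
  Filter both sides by the number of letters~\(D\).  By~\eqref{eq:cyclic}, the maps on the subquotients are
  \[
  \bigl((D[1]\otimes\B^+(I'))^{\otimes p}\bigr)_{\Z/p}\to
  \bigl((D[1]\otimes\B^+(I))^{\otimes p}\bigr)_{\Z/p}.
  \]
  They are quasi-isomorphisms because \(\B^+(I')\to\B^+(I)\) is a homotopy equivalence.  Thus \(\HC(I\times D^\circ)/\HC(I)\to\HC(Z^\circ)\) is a quasi-isomorphism, and Lemma~\ref{lem:converse} yields (P) and~(H).
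\end{proof}

\section{Application to Banach algebras}
\label{sec:examples}

\begin{theorem}
  \label{the:examples}
  \leavevmode
  \begin{enumerate}
  \item There is a Banach algebra~\(I_\infty\) that is not H-unital, such that \(\B(I_\infty)^{\otimes k}\) is exact for all \(k\ge1\).  It satisfies excision in all extensions with nuclear quotient.
  \item There is an extension of Banach algebras that satisfies \textup{(P)} and~\textup{(H)}, and hence excision, although it is not pure and its kernel is not H-unital.
  \item For each \(m\ge2\) there is a Banach algebra~\(I_m\) such that \(\B(I_m)^{\otimes k}\) is exact for \(1\le k<m\), but not for \(k=m\).  Excision fails for \(I_m\mono I_m\times\C^\circ\epi\C^\circ\).
  \end{enumerate}
\end{theorem}

We first reduce this to a problem about Banach spaces.

\subsection{Algebras with a prescribed bar complex}

\begin{lemma}
  \label{lem:realise}
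  For each chain complex \(C=(C_3\to C_2\to C_1)\) of Banach spaces there is a Banach algebra~\(I\) such that \(\B(I)\) is chain homotopy equivalent to~\(C[1]\).
\end{lemma}

\begin{proof}
  Let~\(\Lambda_0\) be the algebra with basis \(e_0,e_1,e_2,e_3,a_1,a_2,a_3\), where the~\(e_i\) are orthogonal idempotents with sum~\(1\), \(a_i=e_{i-1}a_ie_i\), and \(a_ia_j=0\).  Put \(C_0=0\).  Then~\(C\) is a left \(\Lambda_0\)-module, with~\(e_i\) projecting onto~\(C_i\) and~\(a_i\) acting as the boundary map \(C_i\to C_{i-1}\).  Let
  \[
  \Lambda\defeq\Lambda_0\ltimes(C\otimes e_0\Lambda_0)
  \]
  be the square-zero extension by the bimodule \(C\otimes e_0\Lambda_0\).  It is a unital Banach algebra in a suitable norm.  The coefficient of~\(e_0\) is a character \(\Lambda\to\C\).  Let~\(I\) be its kernel, so that \(\Lambda=I^+\).

  We have \(e_0\Lambda=e_0\Lambda_0\) and \(e_i\Lambda=e_i\Lambda_0\oplus(C_i\otimes e_0\Lambda)\).  Let~\(P\) be the complex of right \(\Lambda\)-modules with \(P_i=e_i\Lambda\) for \(0\le i\le3\) and with left multiplication by~\(a_i\) as boundary map.  It contains \(C\otimes e_0\Lambda\) as a subcomplex of \(\Lambda\)-modules.  As a complex of Banach spaces, \(P\) is the direct sum of this subcomplex and the complex of the spaces~\(e_i\Lambda_0\).  The latter is a finite-dimensional resolution of~\(\C\) because its boundary map sends \(e_i\mapsto a_i\) and \(a_{i+1}\mapsto0\).

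  Therefore, \(\cone(C\otimes e_0\Lambda\to P)\) is a resolution of the \(\Lambda\)-module~\(\C\) with a bounded linear contraction.  Its entries are direct summands of free modules \(V\otimes\Lambda\).  By the comparison theorem for such resolutions \cite[Chapter~III]{Helemskii}, it is \(\Lambda\)-linearly homotopy equivalent to the bar resolution \(\B^+(I)\otimes\Lambda\).  Now apply the functor \(M\mapsto M/\overline{M\cdot I}\).  It maps the bar resolution to \(\B^+(I)\), it maps \(V\otimes e_0\Lambda\) to~\(V\), and it kills \(e_i\Lambda\) for \(i\ge1\).  So \(\C\oplus\B(I)\) is homotopy equivalent to \(\C\oplus C[1]\).  In both complexes, the boundary map into degree~\(0\) vanishes.  Hence the parts in positive degrees are homotopy equivalent.
\end{proof}

Shifts do not affect exactness, so we may apply the lemma to any complex with three terms.  Complexification commutes with projective tensor products up to isomorphism and does not affect exactness either.  So we may work with real Banach spaces in the next two subsections.

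\subsection{An extension built from property (T)}

A Banach space~\(W\) is \emph{L-embedded} if its bidual is an \(\ell^1\)-direct sum \(W\oplus_1W_{\mathrm s}\).  All \(L^1\)-spaces are L-embedded, and ultrapowers of \(L^1\)-spaces are \(L^1\)-spaces~\cite{Heinrich}.  We need two results of Bader, Gelander and Monod.  An affine isometric group action on an L-embedded space has a fixed point if it has a bounded orbit \cite[Theorem~A]{BGM}.  And every affine isometric action of a group with property~(T) on an \(L^1\)-space has a fixed point \cite[Corollary~D]{BGM}.

The group \(\Gamma=\mathrm{SL}_3(\Z)\) has property~(T) and is finitely presented.  Choose a finite presentation with generators~\(S\) and relators~\(R\).  For each representation~\(U\) of~\(\Gamma\), it gives a complex
\[
U\xrightarrow{\delta_0}U^S\xrightarrow{\delta_1}U^R,\qquad
\delta_0u=(su-u)_{s\in S},
\]
with \(\ker\delta_1/\im\delta_0=\mathrm H^1(\Gamma,U)\).  Here~\(\delta_1\) is a matrix over~\(\Z[\Gamma]\) that does not depend on~\(U\).  Its tensor power \(T_k\defeq\delta_1^{\otimes k}\) is a matrix over~\(\Z[\Gamma^k]\).  Finite direct sums carry the \(\ell^1\)-norm.

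The case \(k=1\) of the next lemma is due to Bader and Sauer~\cite{BS}.  We use their method, together with an observation on ranges of group ring matrices that appears in \cite[Lemma~2.19]{BBBS}.

\begin{lemma}
  \label{lem:closed_range}
  Let \(k\ge0\) and let~\(\Gamma^k\) act by linear isometries on an \(L^1\)-space~\(U\).  Then \(T_k\colon U^{S^k}\to U^{R^k}\) has closed range~\(W_k(U)\).  If the action extends to \(\Gamma\times\Gamma^k\), then the first factor acts on \(W\defeq W_k(U)\), and
  \[
  W\xrightarrow{\delta_0}W^S\xrightarrow{\delta_1}W_{k+1}(U)\to0
  \]
  is exact.
\end{lemma}

\begin{proof}
  The map~\(T_0\) is the identity.  Assume the first statement for~\(k\), and let \(\Gamma\times\Gamma^k\) act on~\(U\).  The summand \(U_{\mathrm s}\subseteq U^{**}\) consists of those~\(\xi\) with \(\norm{\xi+u}=\norm\xi+\norm u\) for all \(u\in U\).  So it is invariant under the group action.  Since~\(T_k\) has closed range, \(W^{**}\) is the range of~\(T_k^{**}\), which is \(W\oplus_1T_k^{**}(U_{\mathrm s}^{S^k})\).  Thus~\(W\) is L-embedded.  A cocycle \(\Gamma\to W\) is a coboundary in the \(L^1\)-space~\(U^{R^k}\) and hence bounded.  So the associated affine action on~\(W\) has a fixed point.  This proves \(\mathrm H^1(\Gamma,W)=0\).

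  The same applies to an ultrapower~\(U_\omega\) along a free ultrafilter on~\(\mathbb N\).  The Open Mapping Theorem gives \(W_k(U_\omega)=W_\omega\).  So \(\mathrm H^1(\Gamma,W_\omega)=0\).

  Suppose that \(\delta_1\colon W^S\to W^R\) does not have closed range.  Then there is a bounded sequence~\((c_n)\) in~\(W^S\) with \(\delta_1c_n\to0\) and with distance~\(1\) from \(\ker\delta_1\).  It defines a cocycle in~\(W_\omega^S\), which must be a coboundary.  So there are \(w_n\in W\) with \(\lim_\omega\norm{c_n-\delta_0w_n}=0\), a contradiction.  The range of~\(\delta_1\) on~\(W^S\) is the range of~\(T_{k+1}\).  This proves the second statement for~\(k\) and the first for \(k+1\).
\end{proof}

\begin{proposition}
  \label{pro:extension}
  There is an extension of Banach spaces \(X\overset j\mono Y\epi Z\), with \(X\) and~\(Y\) complemented subspaces of~\(\ell^1\), that stays exact after tensoring with~\(Z^{\otimes k}\) for each \(k\ge0\), but not after tensoring with~\(c_0\).
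\end{proposition}

\begin{proof}
  Let~\(G_n\) be the image of~\(\Gamma\) in \(\mathrm{SL}_3(\Z/n)\) and let \(\Omega\defeq\bigsqcup_{n\ge2}G_n\), with~\(\Gamma\) acting by left translations.  Let \(X\subseteq\ell^1(\Omega)\) consist of the functions with sum zero on each~\(G_n\), let \(Y\defeq\ell^1(\Omega)^S\), and let \(j\defeq\delta_0|_X\).  For any Banach space~\(V\), averaging over each~\(G_n\) splits \(\ell^1(\Omega,V)\) as the direct sum of \(X\otimes V\) and \(\ker\delta_0\).

  Put \(Z_k\defeq W_k(\ell^1(\Omega^k))\), so that \(Z_0=\R\).  For \(U=\ell^1(\Omega\times\Omega^k)\), the Open Mapping Theorem gives \(W_k(U)=\ell^1(\Omega,Z_k)\).  So Lemma~\ref{lem:closed_range} provides extensions
  \[
  X\otimes Z_k\mono Y\otimes Z_k\epi Z_{k+1}.
  \]
  For \(k=0\), this is our extension, with \(Z\defeq Z_1\).  For general~\(k\), it shows that \(j\otimes\Id_{Z_k}\) is bounded below and that \(Z_{k+1}\cong Z\otimes Z_k\).  Thus \(Z_k\cong Z^{\otimes k}\).

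  Let~\(d\) be the metric of the Cayley graph of~\(G_n\) with edges \(\{g,sg\}\), \(s\in S\).  The map \(g\mapsto d(g,\cdot)\) embeds~\(G_n\) isometrically into \(\ell^\infty(G_n)\subseteq c_0\).  Subtracting its mean gives \(f_n\in X\otimes c_0\).  In the norms of vector-valued \(\ell^1\)-spaces,
  \[
  \norm{\delta_0f_n}\le\lvert S\rvert\,\lvert G_n\rvert,\qquad
  2\norm{f_n}\ge\frac1{\lvert G_n\rvert}\sum_{g,h\in G_n}d(g,h).
  \]
  The average distance in~\(G_n\) tends to infinity because the degree is bounded and \(\lvert G_n\rvert\to\infty\).  So \(j\otimes\Id_{c_0}\) is not bounded below.
\end{proof}

\subsection{Failure at a prescribed tensor power}

We keep the extension of Proposition~\ref{pro:extension}.  Call a Banach space~\(W\) \emph{\(j\)-flat} if \(j\otimes\Id\) is bounded below on \(X\otimes W\otimes Z^{\otimes k}\) for all \(k\ge0\).  The space~\(\R\) is \(j\)-flat, and \(j\)-flatness is preserved by tensoring with~\(Z\) and with complemented subspaces of~\(\ell^1\).

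\begin{lemma}
  \label{lem:three_space}
  If \(W_1\mono W_2\epi W_3\) is an extension of Banach spaces and \(W_1\) and~\(W_3\) are \(j\)-flat, then so is~\(W_2\).
\end{lemma}

\begin{proof}
  The extension stays exact after tensoring with \(X\) and with~\(Y\).  Let \(x_n\in X\otimes W_2\) satisfy \((j\otimes\Id)x_n\to0\).  The images of~\(x_n\) in \(X\otimes W_3\) tend to~\(0\), so \(x_n-x_n'\to0\) for some \(x_n'\in X\otimes W_1\).  Then \((j\otimes\Id)x_n'\to0\) in \(Y\otimes W_1\), so \(x_n'\to0\).  Thus \(j\otimes\Id\) is bounded below on \(X\otimes W_2\).  By the Nine Lemma, \(Z\otimes W_1\to Z\otimes W_2\to Z\otimes W_3\) is an extension.  Its ends are \(j\)-flat, so we may repeat the argument.
\end{proof}

\begin{proposition}
  \label{pro:hierarchy}
  For each \(m\ge2\) there is a chain complex~\(C\) of Banach spaces with three terms such that \(C^{\otimes k}\) is exact for \(1\le k<m\), but not for \(k=m\).
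\end{proposition}

\begin{proof}
  The idea is to weaken an extension until only spaces very far from~\(\ell^1\) can destroy its exactness, and then to tensor it with a space whose \(m\)th power is just far enough.

  \emph{Step 1: a family of extensions.}  Let \(\tilde X\defeq X^{\otimes m}\), \(\tilde Y\defeq Y^{\otimes m}\) and \(\tilde\jmath\defeq j^{\otimes m}\).  If~\(W\) is \(j\)-flat, then \(\tilde\jmath\otimes\Id_W\) is a composite of~\(m\) closed embeddings with \(j\)-flat cokernels \(X^{\otimes a}\otimes Z\otimes Y^{\otimes m-a-1}\otimes W\).  For \(W=\R\), we get an extension \(\tilde X\mono\tilde Y\overset q\epi\tilde Z\); we give~\(\tilde Z\) the quotient norm and choose~\(\kappa_0\) with \(\norm x\le\kappa_0\norm{\tilde\jmath x}\) on~\(\tilde X\).  For general \(j\)-flat~\(W\), the map \(\tilde\jmath\otimes\Id_W\) is bounded below, and its cokernel \(\tilde Z\otimes W\) is \(j\)-flat by Lemma~\ref{lem:three_space}.

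  For \(0<t\le1\), let~\(Y_t\) be~\(\tilde Y\) with the norm \(\norm y_t\defeq t\norm y+\norm{qy}\), and put \(j_t\defeq t^{-1}\tilde\jmath\).  In the extensions
  \[
  K_t\defeq\bigl(\tilde X\overset{j_t}\mono Y_t\overset q\epi\tilde Z\bigr),
  \]
  the maps are bounded and~\(q\) is open, uniformly in~\(t\).  We claim that for each Banach space~\(V\),
  \begin{equation}
    \label{eq:estimate}
    \begin{gathered}
      \norm x\le\kappa\,\norm{(\tilde\jmath\otimes\Id)x}\quad\text{on }\tilde X\otimes V\\
      \Longrightarrow\qquad
      \norm x\le2(\kappa_0+t\kappa)\,\norm{(j_t\otimes\Id)x}\quad\text{on }\tilde X\otimes V.
    \end{gathered}
  \end{equation}
  Write \((j_t\otimes\Id)x=\sum y_a\otimes v_a\) with \(\Sigma\defeq\sum\norm{y_a}_t\norm{v_a}<\infty\).  Choose~\(y_a'\) with \(qy_a'=qy_a\) and \(\norm{y_a'}\le2\norm{qy_a}\).  Then \(y_a-y_a'=j_tx_a\) with \(\norm{x_a}\le\kappa_0t\norm{y_a-y_a'}\le2\kappa_0\norm{y_a}_t\).  The element \(x'\defeq x-\sum x_a\otimes v_a\) satisfies \((\tilde\jmath\otimes\Id)x'=t\sum y_a'\otimes v_a\), so \(\norm{x'}\le2t\kappa\Sigma\).  Thus \(\norm x\le2(\kappa_0+t\kappa)\Sigma\), which proves~\eqref{eq:estimate}.

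  For an integer \(\mu\ge1\), put \(t(\mu)\defeq\mu^{1-m}\).  Let~\(\hat Y\) be the \(\ell^1\)-sum of the spaces~\(Y_{t(\mu)}\).  If~\(W\) is \(j\)-flat, then~\eqref{eq:estimate} gives an extension
  \[
  \ell^1\otimes\tilde X\otimes W\mono\hat Y\otimes W\epi\ell^1\otimes\tilde Z\otimes W.
  \]
  So \(\hat Y\otimes W\) is \(j\)-flat.  Hence all tensor products of copies of \(\tilde X\), \(\hat Y\) and~\(\tilde Z\) are \(j\)-flat.  Each~\(Y_{t(\mu)}\) is \(1\)-complemented in~\(\hat Y\).  So there is a constant~\(\kappa_1\) with
  \begin{equation}
    \label{eq:uniform}
    \norm x\le\kappa_1\norm{(\tilde\jmath\otimes\Id)x}\quad\text{on }\tilde X\otimes W\otimes\ell^1
  \end{equation}
  whenever~\(W\) is a tensor product of at most~\(m\) entries of the complexes~\(K_{t(\mu)}\).

  \emph{Step 2: test spaces.}  Fix~\(\mu\).  By Proposition~\ref{pro:extension}, there is \(f\in X\otimes c_0\) with \(\norm f=1\) and \(\norm{(j\otimes\Id)f}\le1/\mu\).  For \(1\le l\le m\), let~\(j^{(l)}\) denote~\(j\) applied to the \(l\)th factor of~\(X^{\otimes m}\).  The element \(f^{\otimes m}\in X^{\otimes m}\otimes c_0^{\otimes m}\) has norm~\(1\), and \(\norm{j^{(l)}f^{\otimes m}}\le1/\mu\).  Write \(f^{\otimes m}=\sum x_a\otimes v_a\) with \(\sum\norm{x_a}\le2\) and \(\norm{v_a}\le1\).  Let~\(V_\mu\) be~\(\ell^1\) with the norm
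  \[
  \norm u\defeq\max\Bigl\{\mu^{-1}\norm u_1,\ \Bigl\lVert\sum u_av_a\Bigr\rVert\Bigr\},
  \]
  which lies between \(\mu^{-1}\norm u_1\) and~\(\norm u_1\).  Let \((e_a)\) be its standard basis and put \(\xi\defeq\sum x_a\otimes e_a\in X^{\otimes m}\otimes V_\mu\).  The contraction \(e_a\mapsto v_a\) maps~\(\xi\) to~\(f^{\otimes m}\), so \(\norm\xi\ge1\).  By definition, \(V_\mu\) is a subspace of the direct sum of \((\ell^1,\mu^{-1}\norm\cdot_1)\) and~\(c_0^{\otimes m}\).  The two components of \(j^{(l)}\xi\) have norms at most \(2\norm j/\mu\) and \(1/\mu\).  Since tensor products of copies of \(X\) and~\(Y\) are complemented in~\(\ell^1\), we get
  \begin{equation}
    \label{eq:xi}
    \norm{j^{(l)}\xi}\le\kappa_2/\mu\qquad\text{for }1\le l\le m,
  \end{equation}
  with~\(\kappa_2\) independent of~\(\mu\).

  Let~\(C\) be the \(\ell^1\)-sum over~\(\mu\) of the complexes \(K_{t(\mu)}\otimes V_\mu\).

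  \emph{Step 3: the powers with \(k<m\) are exact.}  The complex~\(C^{\otimes k}\) is the \(\ell^1\)-sum of the complexes
  \[
  K_{t(\mu_1)}\otimes\dotsb\otimes K_{t(\mu_k)}\otimes V,\qquad
  V\defeq V_{\mu_1}\otimes\dotsb\otimes V_{\mu_k}.
  \]
  Sort the tuples \((\mu_1,\dotsc,\mu_k)\) by the first position~\(l\) at which their maximum occurs.  This splits~\(C^{\otimes k}\) into~\(k\) direct summands.  View the \(l\)th summand as the total complex of a bounded double complex whose rows run in the direction of the \(l\)th factor.  Each row is then an \(\ell^1\)-sum of complexes \(K_{t(\mu_l)}\otimes W\otimes V\) with~\(W\) as in~\eqref{eq:uniform}.  The space~\(V\) is~\(\ell^1\) with a norm between \(\mu_l^{-k}\norm\cdot_1\) and~\(\norm\cdot_1\).  So the hypothesis of~\eqref{eq:estimate} holds for \(W\otimes V\) with \(\kappa=\kappa_1\mu_l^k\).  Since \(k\le m-1\), we have \(t(\mu_l)\kappa\le\kappa_1\).  Hence the maps \(j_{t(\mu_l)}\otimes\Id\) are uniformly bounded below.  So the rows are exact, and so is~\(C^{\otimes k}\).

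  \emph{Step 4: the \(m\)th power is not exact.}  Arrange the factors~\(X\) in~\(\xi^{\otimes m}\) as a square array with one row for each copy of~\(\xi\).  Grouping them by columns gives an element \(\zeta\in\tilde X^{\otimes m}\otimes V_\mu^{\otimes m}\) with \(\norm\zeta\ge1\), which lies in the top degree of~\(C^{\otimes m}\).  Applying~\(\tilde\jmath\) to the \(l\)th column gives \((j^{(l)}\xi)^{\otimes m}\).  The identity map \(\tilde Y\to Y_t\) has norm at most~\(2\).  So by~\eqref{eq:xi}, the boundary of~\(\zeta\) has norm at most
  \[
  2m\cdot t(\mu)^{-1}(\kappa_2/\mu)^m=2m\kappa_2^m/\mu.
  \]
  This tends to~\(0\) for \(\mu\to\infty\).  But the top boundary map of an exact complex of Banach spaces is bounded below.
\end{proof}

\subsection{Proof of Theorem~\ref{the:examples}}

Let \(K=(X\to Y\to Z)\) be the complexification of the extension in Proposition~\ref{pro:extension}.  It stays exact after tensoring with any tensor product of copies of \(X\), \(Y\) and~\(Z\).  By Lemma~\ref{lem:filter}, \(K\otimes M\) is exact for each chain complex~\(M\) whose entries are finite direct sums of such tensor products.

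Lemma~\ref{lem:realise} gives a Banach algebra~\(I_\infty\) whose bar complex is homotopy equivalent to a shift of~\(K\).  Then \(\B(I_\infty)^{\otimes k}\) is exact for all \(k\ge1\), while \(\B(I_\infty)\otimes c_0\) is not.  Together with Corollary~\ref{cor:nuclear}, this proves~(1).

For~(2), take the extension~\eqref{eq:model} built from \(I_\infty\) and~\(K\).  Up to homotopy equivalence, the bar complex of its kernel is a shift of~\(K\), and its complex~\(D\) is \([X\to Y]\).  So it is not pure, its kernel is not H-unital, and (H) holds.  The map \([X\to Y]^{\otimes p}\to Z^{\otimes p}\) is a composite of~\(p\) maps whose cones are of the form \(K\otimes M\) as above.  So (P) holds as well.

For~(3), apply Lemma~\ref{lem:realise} to the complexification of the complex in Proposition~\ref{pro:hierarchy}, and use Corollary~\ref{cor:nuclear}.\qed

\section{Conclusion and open questions}

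Conditions (P) and~(H) imply excision in every exact symmetric monoidal category.  For Fr\'echet algebras, they are the weakest sufficient conditions that depend only on the bar complex of the kernel and the underlying linear extension.  For nuclear quotients, they reduce to the exactness of all tensor powers of the bar complex.  This condition is necessary and sufficient, it is strictly weaker than H-unitality, and it cannot be cut off at any finite power.

The gain concerns kernels that are not nuclear.  For a nuclear Fr\'echet algebra, exactness of the bar complex already implies H-unitality, so the computations for Whitney functions in~\cite{Meyer} are unaffected.  The Banach algebras in Theorem~\ref{the:examples} are constructed for the purpose, and it would be interesting to find the same behaviour in a classical function or operator algebra.

One may also fix the quotient and let the kernel vary.  By Theorem~\ref{the:optimal} and the construction~\eqref{eq:model}, all extensions with H-unital kernel and with a given Fr\'echet space~\(Z\) as quotient satisfy excision if and only if (P) holds for every extension of Fr\'echet spaces with quotient~\(Z\).  I do not know whether this forces all these extensions to be pure.

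\end{document}
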